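\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathcal U}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A direct approach to robust kinematic expansiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Artigue proved that a $C^1$-robust kinematic expansive vector field without
singularities on a closed manifold is geometric expansive. We give a direct proof,
which needs neither the theorem of Gan and Wen on star flows nor the
characterization of robust geometric expansiveness. No connecting lemma and no
ergodic closing lemma is used.
\end{abstract}
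\maketitle

\section{Introduction}

Consider the suspension of an increasing diffeomorphism $f$ of $[0,1]$ with return
time $1+x$. If $f$ is the identity, two nearby points travel on nearby circles, but
one of them loses the same amount of time on each lap and they drift apart. If $f$
has a wandering interval containing $x$ and $y$, the total delay is at most
$\sum_n|f^n(x)-f^n(y)|$. This tends to $0$ as $y\to x$, so the flow fails to
separate the two points.

A flow that separates points, possibly just by such a delay, is called
\emph{kinematic expansive}. Bowen and Walters \cite{BW} ask for a separation that
survives reparametrizations of the orbits, and this is \emph{geometric
expansiveness}. The first example shows that the two notions differ. Artigue
\cite[Theorem 7.5]{Ar} proved that the difference disappears for robust systems:
\emph{on a closed manifold, a vector field without singularities is geometric
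expansive whenever all the $C^1$-nearby fields are kinematic expansive.} This is the
result that we prove again here, as Theorem \ref{main}.

Its ancestors are the descriptions of robust expansiveness by Ma\~n\'e \cite{Ma} for
diffeomorphisms and by Moriyasu, Sakai and Sun \cite{MSS} for flows. The argument in
\cite{Ar}, repeated in \cite{LOP}, shows that periodic orbits are robustly
hyperbolic, obtains Axiom A from the theorem of Gan and Wen \cite{GW}, proves
quasi-transversality, and concludes by \cite{MSS}. It is short because its hard step
is \cite{GW}. That is a 37-page paper which contains the $C^1$ $\Omega$-stability
theorem for nonsingular flows, and which relies on the connecting lemma and on an
analysis of heterodimensional cycles.

We replace both \cite{GW} and \cite{MSS} by a direct argument. Apart from textbook
hyperbolic theory we quote three classical results: Pugh's closing lemma, Liao's
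estimates for periodic orbits, and Selgrade's criterion for linear flows. The first
two are also the starting point of \cite{GW}. What makes the shortcut possible is
that we use expansiveness \emph{while} proving hyperbolicity. Where different
indices meet, a first-entry argument finds, with no perturbation, a stable disc and
an unstable disc that cross along an arc. This arc behaves like the wandering
interval above, so no cycle has to be created or unfolded.

Several ideas are borrowed. The summable delay comes from
\cite[Proposition 4.8]{Ar}, and the two perturbations of Section \ref{secPert}
follow the plan of \cite{Ar,MSS}. The reduction to a minimal set goes back to Liao
\cite{L81} and is used in \cite{GW}. The choice of points at maxima of an integral
is due to Pliss \cite{Pl}. Lemma \ref{shadow} is a form of Liao's shadowing lemma
(see \cite{Gan}), and Step 2 of Proposition \ref{trans} adapts his selecting lemma
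(see \cite{Wen}). All of these are proved below in the form needed.

The sections have the following contents.

Section \ref{secChains}. Both kinds of expansiveness are expressed through
Poincar\'e maps, and the quoted results are stated.

Section \ref{secPert}. One local perturbation deals with periodic orbits and with
non-recurrent orbits.

Section \ref{secTrans}. We treat recurrent orbits. This part takes the place of
\cite{GW}.

Section \ref{secRobust}. We deduce the theorem.

\section{Expansiveness and Poincar\'e maps}\label{secChains}

Let $X$ be a $C^1$ vector field without singularities on a closed Riemannian
manifold $M$ of dimension $d+1$, and let $\phi$ be its flow. Write
$N_x=X(x)^\perp$, and $N_x(r)$ for its closed ball of radius $r$. The \emph{linear
Poincar\'e flow} $P_t\colon N_x\to N_{\phi_t(x)}$ is $D\phi_t$ followed by the
orthogonal projection. Hyperbolicity refers to $P_t$, and the \emph{index} is the
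dimension of the stable bundle. A \emph{bounded vector} is a nonzero $v\in N_x$ with
$\sup_{t\in\R}|P_tv|<\infty$.

\begin{df}
The field $X$ is \emph{kinematic expansive} if for each $\epsilon>0$ there is
$\delta>0$ such that $\sup_t\dist(\phi_t(x),\phi_t(y))<\delta$ forces $y=\phi_s(x)$
with $|s|<\epsilon$. It is \emph{geometric expansive} if for each $\beta>0$ there is
$\delta>0$ such that $\sup_t\dist(\phi_{h(t)}(x),\phi_t(y))<\delta$, with $h$ an
increasing homeomorphism of $\R$ fixing $0$, forces $x$ and $y$ to lie on an orbit
segment of diameter less than $\beta$. A property is \emph{$C^1$-robust} if it holds
on a $C^1$-neighborhood of $X$.
\end{df}

\subsection{Chains and their solutions}

We identify a small ball of $N_x$, of radius independent of $x$, with its image
under $\exp_x$. These discs are transversal to the flow, and there is $\sigma>0$
such that two visits of an orbit to the same disc are more than $\sigma$ apart in
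time.

Fix $\tau>0$ and then a small $r>0$. A \emph{chain} is a sequence
$(x_n,t_n)_{n\in\Z}$ in $M\times[\tau,2\tau]$ whose \emph{jumps}
$\dist(\phi_{t_n}(x_n),x_{n+1})$ are at most $r$. It has $C^1$ Poincar\'e maps
\[
 f_n\colon N_{x_n}(r)\to N_{x_{n+1}},\qquad f_n(u)=\phi_{\theta_n(u)}(u),
\]
with $\theta_n$ close to $t_n$. By compactness, $D\theta_n$ and $(Df_n)^{\pm1}$ are
bounded and equicontinuous, uniformly over all chains. Where there is no jump,
$f_n(0)=0$ and $Df_n(0)=P_{t_n}$. A \emph{solution} is a sequence with
$u_{n+1}=f_n(u_n)$ for all $n$.

We will use kinematic expansiveness only through the next lemma.

\begin{lem}\label{sum}
If $X$ is kinematic expansive, there is $\delta>0$ such that distinct solutions
$u,u'$ of a chain satisfy $\sum_{n\in\Z}|u_n-u_n'|\geq\delta$.
\end{lem}

\begin{proof}
Call the sum $\Delta$. Let $T_n$ and $T_n'$ be the times at which $u_0$ and $u_0'$
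reach $u_n$ and $u_n'$ along the chain. The $\theta_n$ are uniformly Lipschitz, so
$|T_n-T_n'|=O(\Delta)$. Hence $\dist(\phi_t(u_0),\phi_t(u'_0))=O(\Delta)$ for
$t=T_n$, and then for all $t$ because $T_{n+1}-T_n$ is bounded. If $\Delta$ is small
we get $u_0'=\phi_s(u_0)$ with $|s|<\sigma$. Both points are in the same disc, so
$u=u'$.
\end{proof}

\begin{lem}\label{geom}
If there are no bounded vectors, then $X$ is geometric expansive.
\end{lem}

\begin{proof}
We claim that the nonzero solutions of the chains $(\phi_n(y),1)$, $y\in M$, have
$\sup_n|u_n|$ bounded away from $0$. Otherwise take such solutions $u^k$, over points
$y_k$, with $s_k=\sup_n|u^k_n|\to0$. After shifting, $|u_0^k|\geq s_k/2$. Along a
subsequence $y_k$ converges and $u_0^k/s_k\to v\neq0$. Then $u_n^k/s_k\to P_nv$ for
each $n$, so $v$ is bounded. This proves the claim.

Suppose that $\dist(\phi_{h(t)}(x),\phi_t(y))<\delta$ for all $t$. Projecting along
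the flow gives $u(t)=\phi_{\tilde h(t)}(x)\in N_{\phi_t(y)}$, where $\tilde h$ is
continuous and $|u|,|\tilde h-h|=O(\delta)$. For $s\in[0,1]$ compare
$\tilde h(n+s)-\tilde h(n)$ with the time taken by the Poincar\'e map from $u(n)$ to
$N_{\phi_{n+s}(y)}$. Both are continuous in $s$, vanish at $s=0$, and are visiting
times of the same disc, so they are equal. Thus $(u(n))$ is a solution. For small
$\delta$ it is zero, and $y=\phi_{\tilde h(0)}(x)$ with $\tilde h(0)=O(\delta)$.
\end{proof}

\subsection{Classical tools}

We need the closing lemma in the form that keeps track of the whole orbit.

\begin{thm}[Pugh \cite{Pu}; see the orbit closing lemma in \cite{Arn}]\label{pugh}
If $x\in\omega(x)$, there are fields $Y_k\to X$ in the $C^1$ topology with periodic
orbits $\gamma_k$ converging to $\omega(x)$ in the Hausdorff distance.
\end{thm}

Write $m(A)=\|A^{-1}\|^{-1}$. Conditions on a zero bundle are void.

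\begin{thm}[Liao \cite{L79}]\label{liao}
Suppose that all periodic orbits of all fields $C^1$-close to $X$ are hyperbolic.
Then there are $\epsilon,T>0$ such that on every periodic orbit of every field close
enough to $X$, with splitting $E^s\oplus E^u$:
\begin{enumerate}
\item $\|P_t|E^s\|\leq e^{-8\epsilon t}\,m(P_t|E^u)$ at each point, for $t\geq T$;
\item the mean of $\frac1T\log\|P_T|E^s\|$ over the orbit is at most $-4\epsilon$.
\end{enumerate}
\end{thm}

The usual statement \cite[Lemma 2.1]{SGW} concerns periods $\geq T$ and bounds a
product of norms. Averaging it over the initial point gives (2). The shorter orbits
are continuations of finitely many hyperbolic orbits of $X$, and are included by
replacing $T$ with a multiple and reducing $\epsilon$.

\begin{thm}[Selgrade \cite{Se}]\label{sel}
A compact invariant set on which the flow is chain transitive, such as an $\alpha$- or
$\omega$-limit set, is hyperbolic of constant index if it carries no bounded vector.
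\end{thm}

Finally we recall some standard hyperbolic theory; see \cite[Chapter 6]{KH} and
\cite[Chapter 1]{Pi}. A sequence of linear isomorphisms, indexed by $\Z$ or by a
half-line, is \emph{hyperbolic of index $i$} if it preserves a splitting, with angles
bounded below, into an $i$-dimensional uniformly contracted part and a uniformly
expanded part. Let $g_n$ be $C^1$ embeddings, defined on the $r$-balls of
$d$-dimensional Euclidean spaces, with $(Dg_n)^{\pm1}$ uniformly bounded and
equicontinuous.

\begin{itemize}
\item[(H1)] \emph{Shadowing.} Let $(B_n)_{n\in\Z}$ be hyperbolic. There is
$\kappa>0$, depending only on its constants, with the following property. If
$\rho<r$, $|g_n(0)|\leq\kappa\rho$, and $\|Dg_n-B_n\|\leq\kappa$ on the $\rho$-balls,
then $v_{n+1}=g_n(v_n)$ has a unique solution with all $|v_n|\leq\rho$. Moreover
$(Dg_n(v_n))$ is hyperbolic of the same index.
\item[(H2)] \emph{Stable discs.} Let $(v_n)_{n\geq0}$ be a solution with
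$\sup|v_n|<r$ and $(Dg_n(v_n))$ hyperbolic of index $i$. The vectors with bounded
forward orbit form the tangent space at $v_0$ of an $i$-dimensional $C^1$ disc, whose
points $v_0'$ start solutions with $\sum_{n\geq0}|v_n'-v_n|=O(|v_0'-v_0|)$. The same
holds for the past, with dimension $d-i$.
\item[(H3)] \emph{Persistence.} If the limit set of a half-orbit is hyperbolic of
index $j$, then so is the sequence $(P_{t_n})$ along that half-orbit, and so is any
sequence of isomorphisms asymptotic to it.
\item[(H4)] \emph{Anosov closing.} Every neighborhood of a nonempty hyperbolic set of
index $j$ contains a periodic orbit of index $j$.
\end{itemize}

\section{Local perturbations}\label{secPert}

From now on $X$ belongs to a $C^1$-open set $\U$ of kinematic expansive fields
without singularities. We begin with a version of Franks' lemma \cite{Fr,PR}.

\begin{lem}\label{pert}
Let $x$ be periodic of period $\tau$, or let $x\notin\alpha(x)\cup\omega(x)$ and
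$\tau=1$. Consider the chain $x_n=\phi_{n\tau}(x)$, $t_n=\tau$. Let $\psi$ be a $C^1$
germ of $N_x$ fixing $0$, with $D\psi(0)$ close enough to the identity. Then there is
$Y\in\U$, equal to $X$ on the orbit of $x$, whose Poincar\'e maps, on balls of a
fixed radius, are $f_n\circ\psi$ if $x_n=x$ and $f_n$ otherwise.
\end{lem}

\begin{proof}
Inside a chart take a short flow box $\Phi(t,u)=\phi_t(u)$,
$(t,u)\in[0,t_*]\times N_x(r_*)$, that meets the closure of the orbit only in
$\{u=0\}$. Replace $\psi$ by $u+\chi(u/\lambda)(\psi(u)-u)$, with $\chi$ a fixed bump
function and $\lambda$ small. This keeps the germ, and makes $\psi$ $C^1$-close to
the identity and equal to it away from $0$. Take a smooth function $\beta$ equal to
$0$ near $0$ and to $1$ near $t_*$, and put
\[
 \Psi(t,u)=(1-\beta(t))\,\Phi(t,u)+\beta(t)\,\Phi(t,\psi(u)).
\]
Since $\partial_t\Phi=X\circ\Phi$ is $C^1$, the maps $\Psi$ and $\partial_t\Psi$ are
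$C^1$-close to $\Phi$ and $X\circ\Phi$. So $\Psi$ parametrizes the same box, and
$Y=\partial_t\Psi\circ\Psi^{-1}$ is $C^1$-close to $X$. It equals $X$ on $\{u=0\}$
and near the boundary, and we extend it by $X$. The $Y$-orbit entering at $u$ leaves
at $\Phi(t_*,\psi(u))$.
\end{proof}

\subsection{Periodic orbits}

\begin{prop}\label{star}
Every periodic orbit of every field in $\U$ is hyperbolic.
\end{prop}

\begin{proof}
Suppose that the derivative of a return map has an eigenvalue of modulus one. It is
then arbitrarily close to a linear map $A$ that acts on some line or plane $G$ as an
isometry of finite order $q$, for a suitable Euclidean norm. By Lemma \ref{pert},
some field in $\U$ has, near $0$, the return map
\[
 f(u)=\bigl(1+|u|^3\sin(1/|u|)\bigr)Au .
\]
Put $s_k=1/(k\pi)$ with $k$ large, and take $u\in G$ with $s_{k+1}<|u|<s_k$. The
norms of $u_n=f^n(u)$, $n\in\Z$, are strictly monotone and stay in this interval.
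Also $u_{n+q}$ and $u_n$ lie on the same ray. So the distinct solutions $(u_n)$ and
$(u_{n+q})$ satisfy $\sum_n|u_{n+q}-u_n|\leq qs_k$. For large $k$ this contradicts
Lemma \ref{sum}.
\end{proof}

\subsection{Non-recurrent orbits}

\begin{prop}\label{nonrec}
If $\alpha(x)$ and $\omega(x)$ are hyperbolic and do not contain $x$, then there is no
bounded vector at $x$.
\end{prop}

\begin{proof}
Let $v\in N_x$ be bounded. By (H3) and (H2), the zero solution of $(\phi_n(x),1)$ has
a stable and an unstable disc, both tangent to $v$. Take $C^1$ curves $c_+$ and $c_-$
in them with $c_\pm(0)=0$ and $c_\pm'(0)=v$. Take a $C^1$ function $\lambda$ near
$0\in N_x$ with $\lambda(c_-(s))=s$. The germ
\[
 \psi(u)=u+c_+(\lambda(u))-c_-(\lambda(u))
\]
is tangent to the identity and sends $c_-(s)$ to $c_+(s)$. For the field given by
Lemma \ref{pert}, the solution with $u_0=c_-(s)$ has $\sum_n|u_n|=O(|s|)$. Comparing
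it with the zero solution contradicts Lemma \ref{sum}.
\end{proof}

\section{Transitive sets}\label{secTrans}

By Proposition \ref{star} we can fix $\epsilon$ and $T$ as in Theorem \ref{liao}. For
a function $a$ and $t\in\R$ write $S_ta(x)=\int_0^ta(\phi_s(x))\,ds$.

\subsection{Limits of periodic orbits}

Fix $i\geq1$. Let $\Pi$ be the compact invariant set of all limits $p=\lim p_k$, where
$p_k$ is a periodic point of index $i$ of a field $Y_k\to X$. Item (1) of Theorem
\ref{liao} passes to the limit and gives a dominated splitting $N=E\oplus F$ over
$\Pi$ with $\dim E=i$. Such a splitting is unique \cite[Appendix B]{BDV}. Hence it is
continuous, and $E^s(p_k)\to E(p)$ for every sequence as above. Define on $\Pi$
\[
 a=\tfrac1T\log\|P_T|E\|,\qquad b=a+3\epsilon .
\]
There is $C$ such that, for $x\in\Pi$ and $t\geq0$,
\begin{equation}\label{rates}
 \|P_t|E(x)\|\leq Ce^{S_ta(x)},\qquad m(P_t|F(x))\geq C^{-1}e^{S_ta(x)+8\epsilon t}.
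\end{equation}
To see this, cut $[0,t]$ at the points of $s+T\Z$, multiply the bounds for the pieces,
and average the logarithms over $s\in[0,T]$.

\begin{lem}\label{fall}
If periodic orbits of index $i$ of fields $Y_k\to X$ accumulate only on a compact
invariant set $K\subset\Pi$, then $\inf\{S_tb(x):x\in K,\ t\geq0\}=-\infty$.
\end{lem}

\begin{proof}
A weak limit of the periodic probability measures is an invariant measure $\mu$ on $K$.
Theorem \ref{liao} gives $\int a\,d\mu\leq-4\epsilon$, so
$\int S_tb\,d\mu\leq-\epsilon t$.
\end{proof}

\subsection{Shadowing with weights}

Fix $\tau$ with $Ce^{-\epsilon\tau}\leq1/4$.

\begin{df}
Let $\xi\colon\R\to\Pi$ be a concatenation of orbit segments of duration at least
$\tau$, possibly infinite. A \emph{weight} for $\xi$ is a continuous, piecewise $C^1$
function $W\leq0$ that vanishes at the junctions and satisfies
\[
 \epsilon\leq W'-a\circ\xi\leq4\epsilon .
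\]
\end{df}

We regard $\xi$ as a chain by cutting its segments into pieces of duration
$t_n\in[\tau,2\tau]$. Let $w_n\leq1$ be the value of $e^W$ at the start of the $n$-th
piece, and put $g_n(v)=f_n(w_nv)/w_{n+1}$.

\begin{lem}\label{shadow}
For every small $\rho>0$ there is $\zeta\in(0,\rho)$ with the following property. If
$\xi$ has a weight and its jumps are at most $\zeta$, then it has a solution with
$|u_n|\leq\rho w_n$ such that $(Dg_n(u_n/w_n))$ is hyperbolic of index $i$. If the
chain and the weight are periodic, this solution lies on a periodic orbit of index $i$.
\end{lem}

\begin{proof}
By \eqref{rates}, the map $(w_n/w_{n+1})P_{t_n}$ contracts $E$ and expands $F$ by a
factor of at least $4$. At a jump, compose it with a map close to the identity that
matches the two splittings. We obtain a hyperbolic sequence $(B_n)$ with uniform
constants. The ratios $w_n/w_{n+1}$ are bounded above and below, and $w_n\leq1$. So
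$Dg_n$ is uniformly close to $B_n$ on the $\rho$-balls when $\rho$ and $\zeta$ are
small. Also $g_n(0)=0$ except at a jump, where $w_{n+1}=1$ and $|g_n(0)|=O(\zeta)$.
Apply (H1) and put $u_n=w_nv_n$. In the periodic case $u$ is periodic by uniqueness,
and the weights cancel in the derivative over a period.
\end{proof}

\subsection{Hyperbolicity}

\begin{prop}\label{trans}
Suppose that $x\in\Lambda=\omega(x)$ and that no proper compact invariant subset of
$\Lambda$ carries a bounded vector. Then $\Lambda$ is hyperbolic.
\end{prop}

\begin{proof}
By Theorem \ref{pugh}, $\Lambda$ is a limit of periodic orbits of fields $Y_k\to X$,
which we may take of the same index $i$. They induce a dominated splitting $E\oplus F$
on $\Lambda$. It is enough to prove that $E$ is uniformly contracted. Indeed, by
Baire's theorem $\Lambda$ is also the $\alpha$-limit set of one of its points, so the
same result for $-X$ shows that $F$ is expanded. We may assume $i\geq1$, and we use the
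notation above, with $\Lambda\subset\Pi$. Consider the decreasing family of compact
sets
\[
 A_\ell=\{p\in\Lambda: S_tb(p)\leq0\text{ for }0\leq t\leq\ell\},\qquad\ell>0.
\]
With $\|b\|=\max|b|$, we have for $p\in\Lambda$ and $t\geq0$:
\begin{equation}\label{pliss}
 \text{if } S_tb(p)<-\ell\|b\|,\text{ then }\phi_{[0,t)}(p)\text{ meets }A_\ell .
\end{equation}
In fact, if $s$ maximizes $S_sb(p)$ on $[0,t]$, then $t-s>\ell$ and
$\phi_s(p)\in A_\ell$. By Lemma \ref{fall} and \eqref{pliss}, the orbit of $x$ meets
each $A_\ell$ at arbitrarily large times. In particular $A_\infty=\bigcap_\ell A_\ell$
is not empty.

\medskip
\noindent\emph{Step 1. For each $\ell$ there is $R$ such that every orbit segment in
$\Lambda$ of duration $R$ meets $A_\ell$.}

Suppose that this fails for some $\ell$, and hence for all larger ones. Take
$\rho,\zeta$ from Lemma \ref{shadow}, and $\ell$ so large that $A_\ell$ lies within
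$\zeta$ of $A_\infty$. The positive orbit of $x$ is dense, so it has arbitrarily long
segments outside $A_\ell$. Its first entries after them give points $z_k\in A_\ell$
with $\phi_{[-k,0)}(z_k)\cap A_\ell=\emptyset$. We have $S_tb(z_k)\leq0$ for
$t\in[-k,\ell]$, since a positive maximum would occur at some $t<0$ and give
$\phi_t(z_k)\in A_\ell$. Let $z\in A_\ell$ be a limit point of $(z_k)$. Using
\eqref{pliss} for the second inequality, we get
\begin{equation}\label{past}
 S_tb(z)\leq0\ \text{ for }t\leq0,\qquad
 S_tb\geq-\ell\|b\|\ \text{ on }\alpha(z)\text{ for }t\geq0 .
\end{equation}

Lemma \ref{fall} now gives $\alpha(z)\neq\Lambda$. So $\alpha(z)$ is hyperbolic by
Theorem \ref{sel}, say of index $j$. By \eqref{rates} and \eqref{past}, $F$ is expanded
over $\alpha(z)$, so $j\leq i$. If $j=i$, then (H4) and Lemma \ref{fall} contradict
\eqref{past}. Therefore $j<i$.

Let $\xi$ be the negative orbit of $z$ followed, at time $0$, by the positive orbit of
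a point of $A_\infty$ within $\zeta$ of $z$. Then
\[
 W(t)=\int_0^tb(\xi(s))\,ds-\epsilon|t|\leq-\epsilon|t|
\]
is a weight. Lemma \ref{shadow} gives a solution $u$, with $u_n\to0$ as
$|n|\to\infty$. Let $E'\oplus F'$ be the hyperbolic splitting of $(Dg_n(u_n/w_n))$ at
$n=0$, where $w_0=1$.

We apply (H2) twice. For the maps $g_n$, $n\geq0$, it gives a disc $D^+$ of dimension
$i$ through $u_0$, tangent to $E'$. For the unweighted maps $f_n$, $n<0$, whose
derivatives along $u$ are hyperbolic of index $j$ by (H3), it gives a disc $D^-$ of
dimension $d-j$ through $u_0$. The vectors of $F'$ have bounded backward orbits under
$Dg_n$, and hence under $Df_n$ because $w_n\leq1$. So $F'\subset T_{u_0}D^-$, and the
discs are transversal at $u_0$.

Near $u_0$ their intersection is thus a manifold of dimension $i-j\geq1$. Using
$w_n\leq1$ again, each of its points $u_0'$ gives a solution with
$\sum_{n\in\Z}|u_n'-u_n|=O(|u_0'-u_0|)$. This contradicts Lemma \ref{sum}.

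\medskip
\noindent\emph{Step 2. The bundle $E$ is uniformly contracted.}

If each point of $\Lambda$ has $S_ta<0$ for some $t>0$, this follows from compactness
and \eqref{rates}. So suppose that $S_ta(y)\geq0$ for some $y\in\Lambda$ and all
$t\geq0$. We will find a periodic orbit violating Theorem \ref{liao}. Take small
$\rho,\zeta$ from Lemma \ref{shadow}.

The function $H(t)=S_ta(y)+2\epsilon t$ tends to $+\infty$. A \emph{gap} is a component
$(s,s+L)$ of $\{t>0:H(t)<\max_{[0,t]}H\}$, and its \emph{initial point} is
$\phi_s(y)$. Note that $H(s)=H(s+L)=\max_{[0,s+L]}H$. If $\phi_t(y)\in A_\ell$, then
$(t,t+\ell]$ lies in a gap. By Step 1 there are arbitrarily long gaps, and a gap of
length at least $\ell$ begins within time $R=R(\ell)$ after the end of any gap.

Let $Z\neq\emptyset$ be the set of limits of initial points of gaps whose lengths tend
to infinity. Fix $\ell$ such that every gap of length at least $\ell$ has its initial
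point within $\zeta/3$ of $Z$. This fixes $R$.

Given $q\in Z$, choose a gap $(s,s+L)$ with initial point within $\zeta/3$ of $q$, and
with $L\geq\tau$ and $\epsilon L\geq R\sup|H'|$. A gap of length at least $\ell$ begins
at some $s'\in[s+L,s+L+R]$. Then $c=H(s')-H(s)$ lies in $[0,\epsilon L]$. On $[s,s']$
put
\[
 W(t)=H(t)-H(s)-c\min\{(t-s)/L,\,1\}.
\]
This function vanishes at both ends and satisfies
$\epsilon\leq W'(t)-a(\phi_t(y))\leq2\epsilon$. It is nonpositive, since $H\leq H(s)$
on $[s,s+L]$ and $H\leq H(s')$ on $[s+L,s']$. So the segment $\phi_{[s,s']}(y)$ carries
a weight, and the mean of $a$ on it is at least $-2\epsilon$. It ends within $\zeta/3$
of some $q'\in Z$.

Repeat the construction from $q'$, and so on. Two of the points $q,q',q'',\dots$ are
within $\zeta/3$ of each other. The segments between them form a periodic concatenation
with a periodic weight and jumps at most $\zeta$. By Lemma \ref{shadow} it is shadowed
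by a periodic orbit $\gamma$ of $X$ of index $i$. We have $\gamma\subset\Pi$, the
function $a$ is uniformly continuous on $\Pi$, and $\theta_n(u_n)-t_n=O(\rho)$. So for
small $\rho$ the mean of $a$ on $\gamma$ exceeds $-4\epsilon$, contradicting Theorem
\ref{liao}.
\end{proof}

\section{Robust expansiveness}\label{secRobust}

\begin{thm}\label{main}
Let $X$ be a vector field without singularities on a closed smooth manifold. If $X$ is
$C^1$-robust kinematic expansive, then it has no bounded vectors (that is, it is
quasi-Anosov) and it is $C^1$-robust geometric expansive.
\end{thm}

\begin{proof}
Suppose that there is a bounded vector. By shifting time and normalizing, a compact
invariant set carries such a vector exactly when it meets the compact set
\[
 Q=\{x\in M:\text{some unit }v\in N_x\text{ has }|P_tv|\leq2\text{ for all }t\in\R\}.
\]
By Zorn's lemma there is a compact invariant set $\Lambda$ that is minimal among those
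meeting $Q$. Take $x\in\Lambda\cap Q$.

If $x\in\omega(x)$, then $\Lambda=\omega(x)$ is hyperbolic by Proposition \ref{trans}.
This is impossible, since a hyperbolic set carries no bounded vector. Reversing time
excludes $x\in\alpha(x)$. So $\alpha(x)$ and $\omega(x)$ are proper subsets of
$\Lambda$, and they are hyperbolic by minimality and Theorem \ref{sel}. This
contradicts Proposition \ref{nonrec}.

Hence there are no bounded vectors, and $X$ is geometric expansive by Lemma
\ref{geom}. The same applies to every field in $\U$.
\end{proof}

\end{document}
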